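# Uniqueness of bubbling solutions of singular mean field equations without the conditions L ≠ 0 and D ≠ 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known local uniqueness theorems for bubbling solutions of the singular mean field equation on a closed surface exclude blow-up at sources of integer strength. They also require one of two constants, L or D, to be nonzero. We show that all solutions bubbling at a nondegenerate configuration lie on a single curve, for sources of arbitrary strength. For data that are real analytic near the blow-up points, the mass is eventually either constant or strictly monotone along this curve. This gives uniqueness and nondegeneracy away from the critical mass, with no condition on L or D. The corresponding statement for C^∞ weights is false.

## 1. Introduction

Let $(M,g)$ be a closed connected Riemann surface of area one. Let $0<h\in C^5(M)$, let $P_1,\dots,P_N$ be distinct points, and let $\alpha_i>-1$. Consider
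$$\Delta\nu+\rho\Big(\frac{he^\nu}{\int_M he^\nu}-1\Big)=4\pi\sum_i\alpha_i(\delta_{P_i}-1).$$
Let $G$ be the Green function with mean zero, so that $-\Delta G(\cdot,p)=\delta_p-1$. Put
$$H=he^{-4\pi\sum\alpha_iG(\cdot,P_i)},\qquad u=\nu+4\pi\sum\alpha_iG(\cdot,P_i)+\log\frac{\rho}{\int he^\nu}.$$
Solutions $\nu$ modulo constants correspond to bounded solutions of
$$-\Delta u=He^u-\rho. \tag{1}$$
We call $u$ *nondegenerate* if $\Delta+He^u$ has trivial kernel. Equivalently, the linearized mean field equation has only constant solutions.

Fix $\mathbf p=\{p_1,\dots,p_m\}$. Put $\beta_j=1+\alpha_i$ if $p_j=P_i$, and $\beta_j=1$ otherwise. The point $p_j$ is *regular* if $\beta_j=1$, and *quantized* if $\beta_j\in\{2,3,\dots\}$. Set
$$\beta_*=\max\beta_j,\qquad \rho_*=8\pi\sum\beta_j,\qquad \Gamma=8\pi\sum\beta_jG(\cdot,p_j).$$
Solutions $(u_k,\rho_k)$ *bubble at* $\mathbf p$ if $He^{u_k}d\mu\rightharpoonup8\pi\sum\beta_j\delta_{p_j}$. Every blow-up sequence with bounded $\rho_k$ has a subsequence that bubbles at some $\mathbf p$ [Li, BT1, BM].

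The regular points of $\mathbf p$ then form a critical point [CL1] of
$$f^*(x)=\sum_j\big(\log H(x_j)+4\pi \mathsf R(x_j)\big)+4\pi\sum_{j\ne l}G(x_j,x_l)+8\pi\sum_j\sum_{\beta_i\neq1}\beta_iG(x_j,p_i).$$
Here $j,l$ run over the regular indices, and $\mathsf R(x)=\lim_{x'\to x}\big(G(x,x')+\frac1{2\pi}\log \operatorname{dist}(x,x')\big)$.

### Previous results

Bartolucci, Yang and Zhang [BYZ1], extending [BJLY1, BJLY2, WuZh], proved that two sequences bubbling at $\mathbf p$ with the same $\rho_k$ eventually coincide. Their hypotheses are:

1. The critical point of $f^*$ is nondegenerate.
2. No $p_j$ is quantized.
3. Either $L\neq0$, or $\beta_*\le1$ and $D\ne0$. These constants are recalled below.

For $\beta_*\le1$ they also impose a criticality condition at the negative sources. Wu and Zou [WuZo] treat that case without it. Nondegeneracy is proved in [BYZ2] under the hypotheses of [BYZ1].

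At quantized sources, D'Aprile, Wei and Zhang [DWZ1, DWZ2] give existence criteria for the Gelfand problem in the disc. For $\alpha=1$ they show that, when the Hessian of the weight is nondegenerate, blow-up occurs exactly when it is definite. For that problem Guo and Lv [GL] prove nondegeneracy, and uniqueness among solutions whose bubble parameters are assumed to be close.

We remove hypothesis 3 for analytic data, and we replace hypothesis 2 by a second-order condition at the quantized points.

### Results

In a holomorphic coordinate $z$ centred at $p_j$, write
$$He^\Gamma d\mu=|z|^{-2\beta_j-2}e^{Q_j(z)}d^2z,\qquad Q_j\in C^5 .$$
At a regular point, $\nabla Q_j(0)=\nabla_{x_j}f^*$. The substitution $z\mapsto z+cz^2$ adds $2(1-\beta_j)\operatorname{Re}(cz)$ to the linear part of $Q_j$. So, at a critical point of $f^*$, we can and do choose the coordinates so that
$$Q_j(z)=Q_j(0)+A_j|z|^2+\operatorname{Re}(B_jz^2)+O(|z|^3).$$
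The number $A_j$ is a positive multiple of $\Delta\log h(p_j)+\rho_*-4\pi\sum_{i=1}^N\alpha_i-2K_g(p_j)$, where $K_g$ is the Gauss curvature.

We call $\mathbf p$ **nondegenerate** if the following hold.

- Its regular points, if any, form a nondegenerate critical point of $f^*$.
- $A_j\neq0$ whenever $\beta_j\in\{3,4,\dots\}$, and $|A_j|\ne|B_j|$ whenever $\beta_j=2$.

Nothing is required at non-quantized sources.

**Theorem A.** *Let $\mathbf p$ be nondegenerate, and let $g$ and $h$ be real analytic near $\mathbf p$. Suppose $(u_k,\rho_k)$ and $(\tilde u_k,\rho_k)$ bubble at $\mathbf p$, with $\rho_k\ne\rho_*$. Then for large $k$ we have $u_k=\tilde u_k$, and $u_k$ is nondegenerate.*

This follows from a structure theorem, for which we need some notation. Fix $p_0\notin\mathbf p$ and put $\lambda(u)=e^{u(p_0)-\Gamma(p_0)}$. Let
$$\omega_{a,b}(y)=\frac{8\beta^2a|y|^{2\beta-2}}{(a+|y^\beta-b|^2)^2},\qquad a>0,\ b\in\mathbb C\quad(b=0\text{ if }\beta\notin\mathbb N).$$
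Write $Q^{(n)}$ for the Taylor term of degree $n$ of a function $Q$. For $\beta>1$ put
$$J(a,b;Q)=\int_{\mathbb C}\omega_{a,b}\,Q^{(2)}\,d^2y .$$
Let $a_j=e^{Q_j(0)}/(8\beta_j^2)$. For quantized $p_j$, let $b_j$ be the critical point of $J(a_j,\cdot\,;Q_j)$ (see Lemma 1). Otherwise let $b_j=0$. Define
$$L=\sum_{\beta_j=\beta_*}a_j\,\partial_aJ(a_j,b_j;Q_j)\quad(\beta_*>1),\qquad L=\pi\sum_{\beta_j=1}A_je^{Q_j(0)}\quad(\beta_*\le1).$$
When $b_j=0$, the summand in the first formula is $8\pi^2A_ja_j^{1/\beta_j}/(\beta_j\sin\frac\pi{\beta_j})$. For $\beta_*\le1$ put $r_j=r\sqrt{a_j}$ and
$$D=\lim_{r\to0}\Big(\int_{M\setminus\bigcup_j\{|z|<r_j\}}He^\Gamma d\mu-\sum_j\frac{\pi}{\beta_j}e^{Q_j(0)}r_j^{-2\beta_j}-L\log r^{-2}\Big).$$
Up to normalization, these are the constants used in [BYZ1].

**Theorem B.** *Let $h\in C^5$ and let $\mathbf p$ be nondegenerate. If $|A_j|<|B_j|$ for some $j$ with $\beta_j=2$, then no sequence bubbles at $\mathbf p$. Otherwise there are solutions $(u_\lambda,\rho(\lambda))$, $0<\lambda<\lambda_0$, with $\lambda(u_\lambda)=\lambda$ and $\rho\in C^2$, which bubble at $\mathbf p$ as $\lambda\to0$. They have the following properties.*

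1. *Every sequence bubbling at $\mathbf p$ eventually lies on this curve.*
2. *$u_\lambda$ is nondegenerate if and only if $\rho'(\lambda)\ne0$.*
3. *For some $\kappa>0$,*
$$\rho(\lambda)-\rho_*=\begin{cases}L\lambda^{1/\beta_*}+O(\lambda^{1/\beta_*+\kappa}),&\beta_*>1,\\ \lambda\big(L\log\frac1\lambda-2L+D\big)+O(\lambda^{1+\kappa}),&\beta_*\le1,\end{cases}$$
*and this expansion may be differentiated once.*
4. *If $h$ is smooth near $\mathbf p$, then $\rho-\rho_*$ has an asymptotic expansion to all orders in the functions $\lambda^\gamma(\log\lambda)^n$, $\gamma>0$. Unless all its terms vanish, $\rho'\neq0$ near $0$.*
5. *If $g$ and $h$ are analytic near $\mathbf p$, then near $0$ either $\rho'$ never vanishes or $\rho\equiv\rho_*$.*

Theorem A follows from items 1, 2 and 5. By items 1–3, uniqueness and nondegeneracy also hold for $h\in C^5$ under hypothesis 3. This recovers the closed-surface theorems of [BYZ1, BYZ2, WuZo] and extends them to quantized points. The leading terms in item 3 go back to [CL1, CL2, BJLY1, BYZ2]. We do not treat the Dirichlet problem.

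Neither analyticity nor the condition $\rho_k\ne\rho_*$ can be dropped from Theorem A.

**Theorem C.** *On the round sphere take two antipodal sources of the same non-integer strength, and let $\mathbf p$ consist of one of them.*

1. *For $h\equiv1$ one has $\rho(\lambda)\equiv\rho_*$.*
2. *For some positive $h\in C^\infty$ there are sequences $u_k\ne\tilde u_k$ bubbling at $\mathbf p$ with the same $\rho_k\neq\rho_*$.*

The proof of Theorem B is a gluing argument in the tradition of [BP]. We use $\lambda$ as the parameter, as in the Gelfand problem [BJLY3]. For item 5 we deform the necks of the bubbles into the complex domain. We then use the Phragmén–Lindelöf argument on quadratic domains that Ilyashenko [I] applied to Dulac maps of hyperbolic saddles.

Throughout, $\kappa>0$ is a small constant that may decrease from line to line.

## 2. Preliminaries

After dilating the coordinates, we may assume that the charts are disjoint discs $|z|<5$ containing neither $p_0$ nor any source other than their centre. Dilation changes neither the hypotheses nor $L$ and $D$. Let $\mathbb D_j=\{|z|<1\}$ and $M_0=M\setminus\bigcup\mathbb D_j$.

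In the $j$-th chart write $H\,d\mu=|z|^{2\beta_j-2}e^{w_j}d^2z$. Choose $\varpi_j=O(|z|^2)$ with $\Delta_g\varpi_j=1$. In the analytic case we may assume that $w_j$, $\varpi_j$ and the logarithm of the conformal factor extend to bounded holomorphic functions of $(z,\bar z)$ on the bidisc of radius 5.

We use two known facts.

**Fact I** ([Li, BT1, BM, BCLT, BT2, KL]). Let $u_k$ bubble at $\mathbf p$ and put $\lambda_k=\lambda(u_k)$. Then $\lambda_k\to0$ and $u_k-\log\lambda_k\to\Gamma$, locally uniformly off $\mathbf p$ and in $C^2_{\rm loc}$ in the punctured charts. Write $He^{u_k}d\mu=d_k\,d^2z$ near $p_j$, and let $\beta=\beta_j$. Along a subsequence there are $\delta_k\to0$ for which one of the following holds.

- **(S)** There are $z_k\to0$ and $(a,b)$ such that $\log\big(\delta_k^2d_k(z_k+\delta_ky)/\omega_{a,b}(y)\big)$ is uniformly bounded on $|y|\le2/\delta_k$ and tends to $0$ locally uniformly. Here $z_k=0$ unless $p_j$ is regular, and $b=0$ unless $p_j$ is quantized.
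- **(NS)** The point $p_j$ is quantized, and $\delta_k^2d_k(\delta_ky)\,d^2y\rightharpoonup8\pi\sum_{\eta^\beta=b}\delta_\eta$ for some $|b|=1$. Moreover $\delta_k^2d_k(\delta_ky)\le C|y|^{2\beta-2}$ near $y=0$.

**Fact II** ([BP], [DEM], [BYZ1, Lemma 2.1]). The bounded solutions of $\Delta Z+\omega_{a,b}Z=0$ in $\mathbb C$ are spanned by $Z_0=a\,\partial_a\log\omega_{a,b}$ and, when $\beta\in\mathbb N$, the two derivatives $Z_1,Z_2$ of $\log\omega_{a,b}$ with respect to the real and imaginary parts of $b$.

**Lemma 1.** *Let $\mathbf p$ be nondegenerate and $p_j$ quantized. If $\beta_j=2$ and $|A_j|<|B_j|$, then $J(a,\cdot\,;Q_j)$ has no critical point. Otherwise it has exactly one, and this critical point is nondegenerate.*

*Proof.* Using $y^\beta$ as the variable gives
$$J=8\pi\beta\big(A_j\Theta(b)+1_{\beta=2}\operatorname{Re}(B_jb)\big),\qquad \Theta(b)=\frac1\pi\int\frac{|b+\sqrt a\,\eta|^{2/\beta}}{(1+|\eta|^2)^2}\,d^2\eta .$$
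The function $\Theta$ is smooth and radial, and $\Delta\Theta>0$. This settles the case $\beta\ge3$.

For $\beta=2$ we have $D^2\Theta>0$ and $|\nabla\Theta|<1$. Jensen's inequality gives $\Theta(b)\ge|b|$. Both assertions follow. ∎

Versions of the next lemma appear in [WZ, DWZ1]. We give a direct proof.

**Lemma 2.** *If $\mathbf p$ is nondegenerate, then (NS) does not occur.*

*Proof.* Suppose it does, and drop the index $k$. Put $S=Q_j+(\rho-\rho_*)\varpi_j$ and $V=\log d-S$. Then $\Delta V=-d$ for $z\neq0$. Hence $\mathcal T=V_{zz}-\frac12V_z^2$ satisfies
$$\mathcal T_{\bar z}=-\tfrac14S_z\,d .$$

Solve $\Xi_{\bar z}=-d/(4z^{\beta-1})$ with $\Xi\in C^1$. Then $V_z-(\beta-1)/z-z^{\beta-1}\Xi$ is holomorphic. So
$$V_z=\frac{\beta-1}z+\sum_{n=1}^\beta c_nz^{n-1}+O(|z|^\beta),$$
and this expansion may be differentiated once. It follows that
$$z^2\mathcal T=\frac{1-\beta^2}2+\sum_{n=1}^\beta t_nz^n+O(|z|^{\beta+1}),\qquad t_n=(n-\beta)c_n-\frac12\sum_{i=1}^{n-1}c_ic_{n-i}. \tag{2}$$

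By Fact I, $z^2\mathcal T\to(1-\beta^2)/2$ on $|z|=1$. Stokes' theorem applied to $z^{1-n}\mathcal T\,dz$ therefore gives
$$t_n=\frac1{4\pi}\int_{\mathbb D_j}z^{1-n}S_z\,d\;d^2z+o(1).$$
We have $|S_z|\le C|z|$, and $S_z(\delta y)/\delta\to A_j\bar y+B_jy$. The rescaled measures are tight, since the limit in (NS) carries the full mass $8\pi\beta$. Thus $t_1=o(1)$, and
$$\delta^{n-2}t_n\to2\sum_{\eta^\beta=b}\eta^{1-n}(A_j\bar\eta+B_j\eta)\qquad(2\le n\le\beta).$$

In particular $\delta^nt_n=o(\delta)$ for $1\le n\le\beta$. By (2) and induction, $\delta^nc_n=o(\delta)$ for $n<\beta$. The case $n=\beta$ of (2) then gives $\delta^\beta t_\beta=o(\delta^2)$. Hence $\sum_{\eta^\beta=b}(A_j+B_j\eta^2)=0$.

For $\beta\ge3$ this says $A_j=0$. For $\beta=2$ it says $A_j+B_jb=0$. Both are excluded. ∎

## 3. The local problem

Fix $\beta>0$ and a base point $(a_0,b_0)\in(0,\infty)\times\mathbb R^2$. We keep $b=b_0=0$ unless $\beta\in\{2,3,\dots\}$. Let $I=\{1,2\}$ if $\beta\in\mathbb N$, and $I=\emptyset$ otherwise. Write
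$$y=e^{\tau+i\theta},\qquad z=e^{-T}y,\qquad x=\operatorname{Re}\tau,\qquad \epsilon=e^{-\operatorname{Re}T},\qquad W=|y|^2\omega_{a,b}.$$
Let $W_0$ be $W$ at the base point. Unmarked integrals are taken with respect to $d\tau\,d\theta$.

We regard functions of $(\tau,\theta)$ as functions of $\tau$ with values in the algebra $\mathbb A=H^1(S^1)$. The functions $W$ and $Z_l$ extend holomorphically to $a$ and the two components of $b$ near the base point. They also extend holomorphically in $\tau$ for large $x$. We have $\|W\|_{\mathbb A}\le Ce^{-2\beta|x|}$. As $x\to+\infty$, $Z_0\to1$ and $Z_i=O(e^{-\beta x})$ for $i\in I$.

For every base point we fix, once and for all:

- points $y_i\neq0$, $i\in I$, such that the matrix $(Z_l(y_i))_{i,l\in\{0\}\cup I}$ is invertible at the base point, where $y_0=0$;
- real functions $g_i\in C_c^\infty(\mathbb R\times S^1)$ with $\int g_iZ_l=\delta_{il}$ for $i,l\in I$ at the base point.

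The first choice is possible because the $Z_l$ are independent and do not all vanish at $0$.

### Contours

In the *real case*, $T$ is real and large, and $\gamma_T=(-\infty,T]$. In the *complex case*,
$$T\in\Omega_{C_0}=\{\operatorname{Re}T>C_0|T|^{1/2}\},\qquad \gamma_T=(-\infty,R]\cup[R,\sqrt T]\cup[\sqrt T,T].$$
Here $R$ is large and $C_0\ge3R$. When needed, we prolong $\gamma_T$ by $T+[0,\infty)$.

Along the contour $x$ is increasing, and
$$|d\tau|\le C(1+|x|)\,dx,\qquad|\tau|\le C(1+|x|)^2,\qquad |\tau|\le \frac{|T|}{\operatorname{Re}T}\,x\quad\text{for }x>0, \tag{3}$$
with an absolute constant $C$. Indeed, the second segment has bounded slope. On the third, $x\ge|T/2|^{1/2}$ and $|d\tau|\le2|T|^{1/2}dx$.

### The linear operator

Let $\Pi_n$ be the Fourier projections, and put $\mathcal K(t)=\sum_{n\ne0}e^{-|n|t}\Pi_n/(2|n|)$. Define
$$Kf(\tau)=\int_{s<\tau}\big(\mathcal K(\tau-s)-(\tau-s)\Pi_0\big)f(s)\,ds+\int_{s>\tau}\mathcal K(s-\tau)f(s)\,ds,$$
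where the order is that of $\gamma_T$. Then $-(\partial_\tau^2+\partial_\theta^2)Kf=f$, and $Kf$ vanishes at $y=0$.

Let $Y_T$ be the space with norm $\|f\|=\int_{\gamma_T}(1+x_-)\|f\|_{\mathbb A}|d\tau|$, where $x_-=\max(-x,0)$. We extend $f$ by zero beyond $T$. We also allow $T=\infty$, with $\gamma_\infty=\mathbb R$. Since $\|\mathcal K(t)\|\le e^{-\operatorname{Re}t}$,
$$\|Kf(\tau)\|_{\mathbb A}\le C(1+|\tau|1_{x>0})\|f\|. \tag{4}$$
Beyond $T$,
$$Kf(T+t)=e^{-t|\partial_\theta|}Kf(T)-\frac t{2\pi}\int f\qquad(t\ge0). \tag{5}$$
Integration by parts along the prolonged contour gives
$$\int(f-WKf)Z_0=\int f,\qquad \int(f-WKf)Z_i=0\quad(i\in I). \tag{6}$$

**Lemma 3.** *If $R$ and $\operatorname{Re}T$ are large, the operator*
$$\mathcal L_T(f,c)=\Big(f-W_0Kf-\sum_{i\in I}c_ig_i,\ \big(Kf(y_i)\big)_{i\in I}\Big)$$
*is invertible on $Y_T\times\mathbb C^I$, with a bound on the inverse that is uniform in $T$.*

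*Proof.* First let $T=\infty$. On bounded intervals, $K$ maps bounded sets to families that are bounded in $H^2(S^1)$ and uniformly Lipschitz into $\mathbb A$. By Arzelà–Ascoli and (4), $W_0K$ is compact. So $\mathcal L_\infty$ is Fredholm of index zero.

If $\mathcal L_\infty(f,c)=0$, then (6) gives first $c=0$ and then $\int f=0$. As $f=W_0Kf$ decays exponentially, $Kf$ is bounded. By Fact II it is a combination of the $Z_l$. It vanishes at every $y_i$, including $y_0$, so it is zero. Thus $\mathcal L_\infty$ is invertible.

Let $P$ be restriction to $(-\infty,R]$. Replace $W_0K$ by $PW_0KP$, and $Kf(y_i)$ by $KPf(y_i)$. By (3) and (4), this changes $\mathcal L_T$ in norm by at most
$$C\int_R^\infty(1+x)^3e^{-2\beta x}dx+C\int_{-\infty}^R(1+|x|)e^{-2\beta|x|+x-R}dx+Ce^{-R}.$$
This tends to $0$ as $R\to\infty$, uniformly in $T$, including $T=\infty$. The modified operator is the direct sum of an identity and an operator independent of $T$. The lemma follows. ∎

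### The nonlinear problem

Let $\mathcal Q$ be the Banach space of pairs $(Q',\psi)$ with $\psi\in\mathbb A$. In the real case $Q'\in C^3(\overline{\mathbb D};\mathbb C)$. In the complex case $Q'$ is a bounded holomorphic function of $(z,\bar z)$ on the bidisc of radius 2.

A pair represents the function $Q=Q'+\mathsf P\psi$, where $\mathsf P$ denotes harmonic extension. On $\gamma_T$ put $q=Q-Q(0)$, evaluated at $(z,\bar z)=(e^{\tau-T+i\theta},e^{\tau-T-i\theta})$. Taylor and Fourier expansion give, in $\mathbb A$,
$$q=e^{-T}Q^{(1)}(y)+e^{-2T}Q^{(2)}(y)+O(\epsilon^3e^{3x}). \tag{7}$$

The local problem for $(f,c)$ is
$$f=W(e^{\phi+q}-1)+\sum_{i\in I}c_ig_i\ \text{ on }\gamma_T,\qquad \phi=Kf,\qquad(\phi+q)(y_i)=0\quad(i\in I). \tag{8}$$
Put
$$\mathcal P_l=\int_{\gamma_T}W(e^{\phi+q}-1-\phi)Z_l-\int_{\tau>T}W\phi Z_l,\qquad \mathcal M=\mathcal P_0-\int_{\tau>T}W,$$
and
$$\delta=|\nabla Q(0)|\,\epsilon+|T|^5(\epsilon^2+\epsilon^{2\beta}).$$

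**Proposition 4.** *Let $Q$ range over a bounded set of $\mathcal Q$. There is $\eta>0$ such that the following holds for complex $(a,b)$ near the base point and large $\operatorname{Re}T$.*

*Problem (8) has a unique solution with $\|f\|\le\eta\operatorname{Re}T/|T|$. It satisfies $\|f\|\le C\delta$, is holomorphic in $(a,b,Q)$, and is real for real data. In the complex case, $\phi(T)$, $\int f$ and $\mathcal P_l$ are also holomorphic in $T$.*

*We have $c=0$ if and only if $\mathcal P_i=0$ for all $i\in I$. In that case $\int_{\gamma_T}(W+f)=8\pi\beta+\mathcal M$. Finally,*
$$\begin{aligned}
e^T(\mathcal P_1,\mathcal P_2)&=8\pi\nabla Q(0)+O(\epsilon^\kappa)&&(\beta=1),\\
e^{2T}(\mathcal P_1,\mathcal P_2)&=\nabla_bJ(a,b;Q)+O(|\nabla Q(0)|^2+\epsilon^\kappa)&&(\beta=2,3,\dots),\\
e^{2T}\mathcal M&=a\,\partial_aJ(a,b;Q)+O(|\nabla Q(0)|^2+\epsilon^\kappa)&&(\beta>1).
\end{aligned}\tag{9}$$

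*Proof.* Write (8) as $\mathcal L_T(f,c)=\mathcal R(f)$, where
$$\mathcal R(f)=\big(W(e^{Kf+q}-1)-W_0Kf,\ (-q(y_i))_{i\in I}\big).$$
By (7),
$$\int_{-\infty}^{\operatorname{Re}T}(1+|x|)^4e^{-2\beta|x|}\|q\|_{\mathbb A}\,dx\le C\delta, \tag{10}$$
and $\|\mathcal R(0)\|\le C\delta$.

On the stated ball, (3) and (4) give $\|Kf\|_{\mathbb A}\le C\eta(1+|x|)$. For small $\eta$, the decay of $W$ absorbs the factor $e^{C\|Kf\|_{\mathbb A}}$. Hence
$$\|D\mathcal R(f)\|\le C\big(|a-a_0|+|b-b_0|+\|f\|+\epsilon^\kappa\big). \tag{11}$$
Since $|T|\le(\operatorname{Re}T)^2$, the number $\delta$ is much smaller than the radius of the ball. The contraction principle gives existence, uniqueness, the bound, reality, and holomorphy in $(a,b,Q)$.

For holomorphy in $T$, parametrize the two finite segments of $\gamma_T$ affinely by fixed intervals. This identifies the spaces $Y_T$, with locally uniformly equivalent norms. At almost every parameter value, $\tau-T$ has negative real part and the arguments of $\mathcal K$ have positive real part. So all integrands are holomorphic in $T$ and locally dominated. By the theorems of Fubini and Morera the contraction is holomorphic in $T$. So are its fixed point and the listed quantities.

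By (6) and (8),
$$\mathcal P_i+\sum_lc_l\int g_lZ_i=0\quad(i\in I),\qquad \mathcal P_0+\sum_lc_l\int g_lZ_0=\int f .$$
Since $\int W=8\pi\beta$, this proves the statements about $c$.

Next, $\phi$ is uniformly small on $\gamma_T$, so
$$e^{\phi+q}-1-\phi=e^q-1+O\big(\|\phi\|_{\mathbb A}\|q\|_{\mathbb A}+\|\phi\|_{\mathbb A}^2\big).$$
By (4) and (10),
$$\mathcal P_l=\int_{\gamma_T}W(e^q-1)Z_l+O(\delta^2). \tag{12}$$
Insert (7). In the polynomial terms, extend the integral to the prolonged contour and move it to the real axis by Cauchy's theorem.

For $\beta=1$ we have $WZ_i=O(e^{-3x})$, and $\int WZ_iQ^{(1)}$ is the derivative in $b$ of $\int WQ^{(1)}=8\pi\nabla Q(0)\cdot b$. This gives the first line of (9).

For $\beta>1$ the function $WZ_l$ is radial or $2\pi/\beta$-periodic in $\theta$, so the linear term integrates to zero. The quadratic term gives the stated derivative of $J$, up to $O(|\nabla Q(0)|^2)$. The remainder and the tails are $O(\epsilon^{2+\kappa})$. ∎

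We also need $\mathcal M$ for $\beta\le1$ and real $T$. Put $\lambda=\epsilon^{2\beta}$. Let $\mathsf m(r)=m_2r^2+O(r^3)$ be the mean of $e^q-1$ over $|z|=r$. We have
$$WZ_0=\frac{8\beta^2a\lambda\, r^{2\beta}(r^{2\beta}-a\lambda)}{(r^{2\beta}+a\lambda)^3},\qquad\int_{\tau>T}W=\frac{8\pi\beta a\lambda}{1+a\lambda},$$
and $\int_0^1s(s-\mu)(s+\mu)^{-3}ds=\log\frac1\mu-2+O(\mu)$. So (12) gives, up to an error $O(\lambda^{1+\kappa}+\delta^2)$,
$$\mathcal M=\begin{cases}8\beta^2a\lambda\Big[2\pi\displaystyle\int_0^1\mathsf m\,r^{-2\beta-1}dr-\frac\pi\beta\Big],&\beta<1,\\[2mm] 8a\lambda\Big[\pi m_2\big(\log\frac1{a\lambda}-2\big)+2\pi\displaystyle\int_0^1(\mathsf m-m_2r^2)r^{-3}dr-\pi\Big],&\beta=1.\end{cases} \tag{13}$$

## 4. The curve of solutions

### Construction

Assume for now that all the $b_j$ exist. Put $\lambda=e^{-\zeta}$ and $T_j=\zeta/(2\beta_j)$. Let $\chi$ be a smooth cutoff, equal to 1 on $|z|\le2$ and supported in $|z|<3$.

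Take small $\xi_j\in\mathbb R^2$ at the regular points, and $\xi_j=0$ at the others. Let $\Phi_\xi$ be the diffeomorphism given by $z\mapsto z+\chi(z)\xi_j$ in the $j$-th chart and by the identity elsewhere. Write $\Delta_\xi$, $H_\xi$, $d\mu_\xi$ for the pullbacks of $\Delta$, $H$, $d\mu$.

Choose $p\in(1,2]$ with $H\in L^p$, and let $U$ be the union of the discs $|z|<4$. Set
$$\mathcal Y=L^p(M)\cap L^2(U),\qquad\mathcal X=\{\psi\in W^{2,p}(M):\Delta\psi\in\mathcal Y\}\subset C(M)\cap H^2_{\rm loc}(U).$$
The map $(\psi,\rho)\mapsto(-\Delta\psi+\rho,\psi(p_0))$ is an isomorphism from $\mathcal X\times\mathbb R$ to $\mathcal Y\times\mathbb R$.

Our unknown is $X=(\psi,\rho,\xi,b)$, where $b$ has one entry for each quantized point. At $p_j$ we solve (8) with base point $(a_j,b_j)$, with $T=T_j$, and with
$$Q=Q_j[X]:=(w_j+\rho\varpi_j)(\cdot+\xi_j)+\mathsf P\big[(\psi-\rho\varpi_j(\cdot+\xi_j))|_{\partial\mathbb D_j}\big],\qquad a=\frac{e^{Q(0)}}{8\beta_j^2}.$$
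Call the solution $f_j$, and let $\phi_j=Kf_j$. In the $j$-th chart put
$$v=\chi\cdot\big(-2\log(a\lambda+|z^{\beta_j}-\sqrt\lambda\,b|^2)+\phi_j\big),\qquad v_\infty=-4\beta_j\chi\log|z|, \tag{14}$$
and extend both functions by zero. Define
$$F_\zeta(X)=\Big(-\Delta_\xi\psi+\rho-1_{M_0}\big(\Delta_\xi v+\lambda H_\xi e^{\psi+v}\big),\ \ \psi(p_0)-\Gamma(p_0),\ \ \mathcal B\Big).$$
The vector $\mathcal B$ consists of $e^{T_j}(\mathcal P_1,\mathcal P_2)$ at the regular points and $e^{2T_j}(\mathcal P_1,\mathcal P_2)$ at the quantized points.

Suppose the first and third components of $F_\zeta(X)$ vanish. In $\mathbb D_j$ we then have $\Delta_\xi\psi=\rho$, so $Q_j[X]=w_j(\cdot+\xi_j)+\psi$. Also $c=0$, so in $\mathbb D_j$
$$-\Delta_zv=|z|^{-2}We^{\phi_j+q}=\lambda|z|^{2\beta_j-2}e^{Q_j[X]+v}.$$
By the definition of $K$, the function $v$ is $C^1$ across $\partial\mathbb D_j$. Hence
$$u\circ\Phi_\xi=\log\lambda+\psi+v \tag{15}$$
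defines a solution of (1).

Define $F_\infty$ by replacing $v$ by $v_\infty$, $\lambda$ by $0$, and $\mathcal B$ by its leading terms in (9). Let $\psi_*=\Gamma-v_\infty$ and $X_*=(\psi_*,\rho_*,0,(b_j))$. Then $Q_j[X_*]=Q_j$ and $F_\infty(X_*)=0$.

The derivative $\Lambda=DF_\infty(X_*)$ is invertible. Indeed, the first two equations of $F_\infty=0$ are affine in $(\psi,\rho)$, with invertible linear part. They give $\rho=\rho_*$ and $\psi+v_\infty=\Gamma_\xi\circ\Phi_\xi+\text{const}$, where $\Gamma_\xi$ is $\Gamma$ for the displaced points. After this elimination the regular entries of $\mathcal B$ equal $8\pi\nabla f^*(\xi)$, which does not depend on $b$. The remaining Jacobian is block triangular, with diagonal blocks $8\pi D^2f^*$ and $D_b^2J$. These are invertible by hypothesis and Lemma 1.

By (5), the first component of $F_\zeta$ involves the local solutions only through $\phi_j(T_j)$ and $\int f_j$. Both are $O(|\lambda|^\kappa)$. The map $X\mapsto Q_j[X]\in\mathcal Q$ is $C^2$, because $h\in C^5$. Proposition 4 and Cauchy's estimates therefore show that $F_\zeta$ is bounded in $C^2$ near $X_*$, uniformly in $\zeta$. Since $\nabla Q_j(0)=0$, we also have
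$$\|F_\zeta(X)-F_\infty(X)\|\le C(\|X-X_*\|^2+|\lambda|^\kappa).$$
Take difference quotients at $X_*$ with step $|\lambda|^{\kappa/2}$, and decrease $\kappa$. This gives
$$\|F_\zeta(X_*)\|\le C|\lambda|^\kappa,\qquad\|DF_\zeta(X)-\Lambda\|\le C(\|X-X_*\|+|\lambda|^\kappa). \tag{16}$$

For large $\zeta$ and small $\mathsf y$, the map $X\mapsto X-\Lambda^{-1}(F_\zeta(X)-\mathsf y)$ is thus a contraction on a fixed ball about $X_*$. Its fixed point $X(\zeta,\mathsf y)$ is $C^2$ in $\mathsf y$, with bounds uniform in $\zeta$. Moreover
$$\|X(\zeta,\mathsf y)-X_*\|\le C(|\lambda|^\kappa+\|\mathsf y\|).$$

Define $(u_\lambda,\rho(\lambda))$ from $X(\zeta,0)$ by (15). Then $\lambda(u_\lambda)=\lambda$. Since $\xi\to0$ and $\|f_j\|\to0$, these solutions bubble at $\mathbf p$.

### Proof of item 1 and of the nonexistence statement

Let $(u_k,\rho_k)$ bubble at $\mathbf p$. It suffices to show that every subsequence has a further subsequence on the curve. We drop the index $k$ and put $\lambda=\lambda(u)$.

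By Lemma 2, (S) holds at every $p_j$. Evaluating it on $|z|=1$ shows that the scale in (S) is comparable to $\epsilon=e^{-T_j}$. Along a subsequence we may therefore take the scale equal to $\epsilon$, with some limiting bubble $\omega_{a_0,b_0}$. We use $(a_0,b_0)$ as the base point at $p_j$. Put
$$E(y)=\log\frac{\epsilon^2d(\xi_j+\epsilon y)}{\omega_{a,b}(y)}.$$

We first arrange that $E(y_i)=0$ for all $i\in\{0\}\cup I$. At a source we vary $(a,b)$. At a regular point we vary $a$ and $\eta$, where $\xi_j=z_k+\epsilon\eta$. As a function of these parameters, $(E(y_i))_i$ converges locally uniformly to a map with a zero at the base point (with $\eta=0$). This zero is nondegenerate, because $(Z_l(y_i))$ is invertible. By Brouwer degree there are zeros converging to it, and we choose these.

Now $E$ is bounded and tends to $0$ locally uniformly. By (1), its Laplacian in $(\tau,\theta)$ is bounded. Interior estimates show that its gradient is bounded on $\tau\le T_j$ and tends to $0$ locally. By dominated convergence,
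$$f_j:=W(e^E-1)1_{\tau<T_j}\quad\text{satisfies}\quad\|f_j\|\to0 .$$

Put $\phi_j=Kf_j$. Define $v$ by (14) with the present $(a,b)$, and then define $\psi$ by (15). By construction,
$$-\Delta_\xi\psi+\rho=1_{M_0}\big(\Delta_\xi v+H_\xi e^{u\circ\Phi_\xi}\big),\qquad\psi(p_0)=\Gamma(p_0). \tag{17}$$
Hence $Q:=Q_j[X]=w_j(\cdot+\xi_j)+\psi$ in $\mathbb D_j$, and
$$E=\phi_j+Q-\log(8\beta_j^2a).$$
Evaluating at $y=0$ gives $a=e^{Q(0)}/(8\beta_j^2)$, and so $E=\phi_j+q$. Thus $(f_j,0)$ solves (8).

The nonzero Fourier modes of $\phi_j(T_j)$ have norm $O(\|f_j\|)$ in $\mathbb A$. Together with Fact I, this shows that $Q$ is bounded in $\mathcal Q$ modulo constants. Constants do not affect (8). By uniqueness, $f_j$ is the solution given by Proposition 4. In particular $\|f_j\|=O(\lambda^\kappa)$.

By (5) and Fact I, the right side of the first equation in (17) now converges in $\mathcal Y$ to $1_{M_0}\Delta v_\infty$. Therefore $\psi\to\psi_*$ in $\mathcal X$, $Q\to Q_j$, and $a_0=a_j$.

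At a quantized point, $c=0$ and (9) give $\nabla_bJ(a_j,b_0;Q_j)=0$. By Lemma 1 this is impossible if $\beta_j=2$ and $|A_j|<|B_j|$, which proves the nonexistence statement. Otherwise $b_0=b_j$. Then $X\to X_*$ and $F_\zeta(X)=0$, so $X=X(\zeta,0)$ for large $k$. ∎

### Regularity of ρ and proof of item 3

Put $\varrho(\zeta)=\rho(e^{-\zeta})$. For $|s|\le1/\zeta$, the points $X(\zeta,(0,s,0))$ give solutions with $\lambda(u)=e^{s-\zeta}$. These bubble at $\mathbf p$ as $\zeta\to\infty$. By item 1 they equal $u_{e^{s-\zeta}}$ for large $\zeta$. So $\varrho$ is $C^2$ and
$$\varrho''=O(1). \tag{18}$$

Integrating (1) shows that, for these solutions,
$$\rho-\rho_*=\sum_j\mathcal M_j+\lambda\int_{M_0}H_\xi e^{\psi+v}d\mu_\xi . \tag{19}$$
For $s=0$ we have $X=X_*+O(\lambda^\kappa)$, and in particular $\nabla Q_j[X](0)=O(\lambda^\kappa)$. Inserting (9) and (13) into (19) gives the expansion in item 3.

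Let $\gamma=\min(1,1/\beta_*)$. By (9), (13) and Cauchy's estimates, the right side of (19) is $O(\zeta\lambda^\gamma)$ in $C^2$ as a function of $X$. Differentiating twice in $s$ gives $\varrho''=O(\zeta e^{-\gamma\zeta})$.

We use the following elementary interpolation inequality, valid for $\gamma_1\ge\gamma_2$:
$$r=O(e^{-\gamma_1\zeta}),\quad r''=O(e^{-\gamma_2\zeta})\quad\Longrightarrow\quad r'=O(e^{-(\gamma_1+\gamma_2)\zeta/2}). \tag{20}$$
Applied to the remainder, it shows that the expansion may be differentiated, with a smaller $\kappa$. ∎

### Proof of item 2

Fix a small $\lambda$. By the construction, $u_{\lambda e^s}-u_\lambda=O(s)$ uniformly on $M$. If $\rho'(\lambda)=0$, the difference quotients converge along a subsequence to an element of $\ker(\Delta+He^{u_\lambda})$. This element equals 1 at $p_0$, so $u_\lambda$ is degenerate.

Conversely, let $\varphi\neq0$ lie in the kernel. By unique continuation there is a smooth $\mathsf g$, supported outside $\overline U$, with $\int_M\mathsf g\varphi\ne0$. The point $X(\zeta,(t\mathsf g,0,0))$ gives a solution of
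$$-\Delta u^t-He^{u^t}+\rho^t=t\mathsf g,\qquad u^t-u_\lambda=O(t).$$
Testing with $\varphi$ yields
$$(\rho^t-\rho(\lambda))\int_M\varphi=t\int_M\mathsf g\varphi+O(t^2).$$
Hence $\int_M\varphi\ne0$. The same test applied to $u_{\lambda e^s}$ gives $(\rho(\lambda e^s)-\rho(\lambda))\int_M\varphi=O(s^2)$. Therefore $\rho'(\lambda)=0$. ∎

## 5. Expansion to all orders

In this section $T$ is real. A *monomial* is a function $T^ne^{-\gamma T}$, with $n\ge0$ an integer and $\gamma\in\mathbb R$. An *exponential polynomial* is a finite sum of monomials with coefficients in a Banach space.

A function is *Dulac* if, for every $N$, it is an exponential polynomial plus $O(e^{-NT})$ as $T\to\infty$. A *profile* is a continuous Dulac function on $[0,\infty)$. We use three elementary facts.

- A convergent Dulac function converges exponentially.
- The image of a convergent Dulac function under a smooth map is Dulac, by Taylor's formula.
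- A primitive of a profile is a profile.

Let $\mathcal E$ be the class of families of bounded functions $\varphi_T:(-\infty,T]\to\mathbb A$ with the following two properties.

(a) The restriction to $(-\infty,0)$ is Dulac in the supremum norm.

(b) For every $N$, up to a uniform error $O(e^{-NT})$, the restriction to $[0,T]$ is a finite sum of terms $m(T)p(\tau)$ and $m(T)p(T-\tau)$. Here $m$ is a monomial and $p$ is a profile.

The values of such a family at a fixed $\tau$, and at $\tau=T$, are Dulac. Note also that $W_0^{\pm1}$ are profiles on $[0,\infty)$.

**Lemma 5.** *The class $\mathcal E$ is an algebra. If $\varphi\in\mathcal E$, then $K(W_0\varphi)\in\mathcal E$ and $\int_{\gamma_T} W_0\varphi$ is Dulac.*

*Proof.* Write two profiles as $p=e+r$ and $\tilde p=\tilde e+\tilde r$, where $e,\tilde e$ are exponential polynomials and $r,\tilde r=O(e^{-N\tau})$. Then
$$p(\tau)\tilde p(T-\tau)=e(\tau)\tilde p(T-\tau)+r(\tau)\tilde e(T-\tau)+O(e^{-NT}).$$
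Expand $e(T-(T-\tau))$ and $\tilde e(T-\tau)$. The result has the form (b). So $\mathcal E$ is an algebra. The claim about the integral follows by taking primitives.

The kernels $\mathcal K(t)$ and $t\Pi_0$ are operator-valued profiles. Let $\mathcal J=e+r$ be one of them, and let $\tilde p=\tilde e+\tilde r$ be as above. Consider
$$\int_0^\tau\mathcal J(\tau-s)\tilde p(s)\,ds\qquad\text{and}\qquad\int_\tau^T\mathcal J(s-\tau)\tilde p(s)\,ds .$$
The terms containing $e$ or $\tilde e$ are sums of monomials in $\tau$ times primitives of profiles. In the first integral these primitives are evaluated at $\tau$. In the second they are evaluated at $\tau$, $T$ or $T-\tau$.

In the first integral the remaining term is $O(\tau e^{-N\tau})$. As $N$ is arbitrary, that integral is a profile. In the second, the remaining term is
$$\int_0^\infty r(s)\tilde r(\tau+s)\,ds+O(e^{-NT}).$$
This last integral is a profile, as one sees by expanding $\tilde r$ further. Terms $\tilde p(T-s)$ are handled by the reflection $\tau\mapsto T-\tau$.

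It remains to treat the half-line $\tau<0$. The part of $W_0\varphi$ supported there contributes a Dulac function on $\tau<0$, and $e^{-\tau|\partial_\theta|}x_1(T)+\tau x_2(T)$ on $\tau\ge0$. The part supported in $[0,T]$ contributes $e^{\tau|\partial_\theta|}x_3(T)$ on $\tau<0$. Here $x_1,x_2,x_3$ are Dulac, so these terms have the required form. ∎

Let $\mathcal E'$ be the set of pairs $(f,c)$ with $f\in W_0\mathcal E$ and $c\in\mathbb C^I$ Dulac.

**Lemma 6.** *If $\mathsf r\in\mathcal E'$ has norm $O(e^{-\gamma T})$, then there is $(f,c)\in\mathcal E'$ with*
$$\mathcal L_T(f,c)=\mathsf r+O(e^{-(\gamma+\beta/3)T}).$$

*Proof.* Let $r$ be the first component of $\mathsf r$, and subtract $\mathcal L_T(r,0)$. By Lemma 5 and (4), we may then assume that $\mathsf r=(W_0\varphi,d)$, where $\varphi\in\mathcal E$ is uniformly $O(Te^{-\gamma T})$ and $d=O(e^{-\gamma T})$ is Dulac.

On $\tau\le T/2$, expand the profiles in $T-\tau$. This gives a finite sum
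$$\varphi=\sum_{n,\mu}T^ne^{-\mu T}p_{n\mu}(\tau)+O(e^{-(\gamma+\beta)T}),$$
where each $p_{n\mu}$ is bounded on $\tau<0$ and is a profile on $\tau\ge0$. Letting $T\to\infty$ at fixed $\tau$ shows that $p_{n\mu}=0$ for $\mu<\gamma$.

For $\tau\ge0$ the sum is $O(Te^{-\gamma T})$ on the interval $2\tau+T_0\le T\le2\tau+T_0+1$, with $T_0$ fixed. Translate this interval to $[0,1]$, and use equivalence of norms on a finite-dimensional space of exponential polynomials. This gives
$$p_{n\mu}(\tau)=O\big((1+\tau)^Ce^{2(\mu-\gamma)\tau}\big).$$

Each of the following operations therefore changes $W_0\varphi$ by $O(T^Ce^{-(\gamma+\beta/2)T})$ in norm:

- discarding the part with $\tau>T/2$;
- discarding the terms with $\mu>\gamma+\beta/2$;
- extending the remaining terms to all $\tau$.

Expanding $d$ as well, we are reduced to finitely many right sides $T^ne^{-\mu T}(W_0p,d_0)$. Here $\mu\ge\gamma$, the vector $d_0$ is constant, and $W_0p=O(\tau^Ce^{-\beta\tau})$ at $+\infty$.

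Solve $\mathcal L_\infty(f,c)=(W_0p,d_0)$. Then
$$f=W_0(p+Kf)+\sum c_ig_i=O(\tau^Ce^{-\beta\tau})\qquad(\tau\to+\infty). \tag{21}$$
Truncating $f$ at $T$ causes an error $O(T^Ce^{-\beta T})$. Also $f/W_0$ is bounded on $\tau<0$. It remains to show that $f$ is a profile.

Suppose $f$ is an exponential polynomial plus $O(e^{-N\tau})$, with $N>0$. We claim that $Kf$ has the same form for every $N'<N$. Each of the finitely many Fourier modes with $|n|\le N+1$ solves $-\phi_n''+n^2\phi_n=f_n$, and for these the claim follows by variation of constants. On the remaining modes, $K$ is convolution with a kernel of norm at most $e^{-(N+1)|t|}$. This preserves exponential polynomials with exponents in $[0,N]$, and it preserves the bound $O(e^{-N\tau})$. The claim follows.

Since $W_0=O(e^{-2\beta\tau})$, equation (21) now improves $N$ to $N+\beta$. By induction $f$ is a profile. ∎

**Proposition 7.** *Let $(a,b)$ be Dulac and converge to the base point. Let $Q=Q'+\mathsf P\psi$, where $\psi$ is convergent and Dulac in $\mathbb A$, and $Q'$ is convergent and Dulac in every $C^n(\overline{\mathbb D})$. Then $\phi(T)$, $\int f$ and $\mathcal P_i$ for $i\in I$ are Dulac.*

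*Proof.* Taylor and Fourier expansion show that $q$, $e^q$ and $W/W_0$ belong to $\mathcal E$. If $\varphi\in\mathcal E$ is uniformly exponentially small, then $e^\varphi\in\mathcal E$. By Lemma 5, $\mathcal L_T-\mathcal R$ therefore maps exponentially small elements of $\mathcal E'$ into $\mathcal E'$.

Start from $(f,c)=0$, whose residual is $O(e^{-\kappa T})$. Given an approximate solution in $\mathcal E'$ with residual $O(e^{-\gamma T})$, correct it using Lemma 6. By Lemma 3 the correction is $O(e^{-\gamma T})$. By (11) the new residual is $O(e^{-(\gamma+\kappa)T})$, with $\kappa$ independent of the step.

We thus obtain elements of $\mathcal E'$ with residual $O(e^{-NT})$, for every $N$. By Lemma 3 and (11), they lie within $O(e^{-NT})$ of the true solution. Hence $\phi(T)$, $\int f$ and $c$ are Dulac. So is $\mathcal P_i=-\sum_lc_l\int g_lZ_i$. ∎

### Proof of item 4

Let $h$ be smooth in the charts. The first component of $F_\zeta$ is then a smooth function of $X$, $\sqrt\lambda$, $\phi_j(T_j)$ and $\int f_j$. By Proposition 7, $F_\zeta(X(\zeta))$ is Dulac whenever $X(\zeta)$ is Dulac and tends to $X_*$.

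Hence the iterates $X_0=X_*$ and $X_{n+1}=X_n-\Lambda^{-1}F_\zeta(X_n)$ are Dulac. By (16), $X_n-X(\zeta,0)=O(e^{-(n+1)\kappa\zeta})$. So $\varrho-\rho_*$ is Dulac, and its exponents are positive.

By (18) and (20), the expansion may be differentiated. If its leading term is $c\zeta^ne^{-\gamma\zeta}$ with $c\ne0$, then $\varrho'\sim-\gamma c\zeta^ne^{-\gamma\zeta}$. This is nonzero for large $\zeta$. ∎

## 6. Analytic data: proof of item 5

We now use the complex case of Proposition 4. If $C$ is large and $\zeta\in\Omega_C$, then every $T_j$ lies in the domain where that proposition applies.

The map $\Phi_\xi$ is affine in $\xi$, and it moves points only inside the charts, where the data are analytic. So $\Delta_\xi$, $1_{M_0}H_\xi$ and $Q_j[X]$ extend holomorphically to the complexified variables.

Thus $F_\zeta(X)$ is holomorphic in $(\zeta,X)$, and (16) holds with the same proof. The iterates $X_n$ are holomorphic and converge uniformly on $\Omega_C$, after enlarging $C$. For real $\zeta$ the contours are real, so we recover the solution of Section 4. Therefore $\varrho$ extends to a bounded holomorphic function on $\Omega_C$.

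By item 4, it suffices to treat the case where $\varrho-\rho_*=O(e^{-N\zeta})$ on the real axis for every $N$.

For $\operatorname{Re}z\ge0$, the point $z+C_1\sqrt{z+1}$ has real part at least $C_1|z+1|^{1/2}/\sqrt2$ and modulus at most $(1+C_1)|z+1|$. So it lies in $\Omega_C$ if $C_1$ is large. The function
$$\Psi(z)=\varrho\big(z+C_1\sqrt{z+1}\big)-\rho_*$$
is then bounded and holomorphic on the closed right half-plane.

For each $N$, the function $e^{Nz}\Psi$ has exponential type and is bounded on the imaginary axis and on the positive real axis. By the Phragmén–Lindelöf principle it is bounded in both quadrants. The same principle in the half-plane then gives $|e^{Nz}\Psi(z)|\le\sup|\Psi|$. Letting $N\to\infty$ gives $\Psi\equiv0$.

Hence $\rho\equiv\rho_*$ near $0$. This completes the proof of Theorems A and B. ∎

## 7. Sharpness: proof of Theorem C

Put the sources at $z=0$ and $z=\infty$, and let $\beta=1+\alpha$. Take $\mathbf p=\{0\}$ and $p_0=\infty$. Let $t=\log|z|$ and $h=e^{w(t)}$, where $h$ is smooth on the sphere and $w=0$ for $t\ge0$.

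### Reduction to an ordinary differential equation

For radial $u$, define $V$ by $He^ud\mu=e^{w+V}dt\,d\theta$. For $\rho=\rho_*=8\pi\beta$, equation (1) becomes
$$V''+e^{w+V}=0,\qquad V'(\pm\infty)=\mp2\beta .$$
For $s>0$, let $V_s$ be the solution of the differential equation that equals $\log W_s$ for $t\ge0$, where
$$W_s=\frac{8\beta^2se^{2\beta t}}{(s+e^{2\beta t})^2}.$$
These are all the solutions that satisfy the condition at $+\infty$.

The energy $\frac12V_s'^2+e^{w+V_s}$ has derivative $w'e^{w+V_s}$. Since $w'\in L^1$, it stays between two positive constants. By concavity, $V_s'(-\infty)$ exists and is positive, and
$$\tfrac12V_s'(-\infty)^2=2\beta^2-E_w(s),\qquad E_w(s):=\int w'e^{w+V_s}dt .$$

So the radial solutions with $\rho=\rho_*$ correspond to the zeros of $E_w$, and $s$ is a fixed multiple of $\lambda(u)$. They bubble at $\mathbf p$ as $s\to0$, because $e^{V_s}\le8\beta^2se^{-2\beta t}$.

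Rotations preserve $\lambda(u)$. By item 1 of Theorem B, $u_\lambda$ is therefore radial for small $\lambda$. Hence, for small $\lambda$,
$$\rho(\lambda)=\rho_*\iff E_w(s)=0. \tag{22}$$
Taking $w=0$ proves the first assertion of Theorem C.

### A weight for which $E_w$ changes sign infinitely often

The function $U=V_s-\log(8\beta^2s)+2\beta t$ solves
$$U(t)=-8\beta^2s\int_t^\infty(t'-t)\,e^{w(t')-2\beta t'+U(t')}dt'.$$
By the contraction principle, on $t\ge t_0$ it is holomorphic in $|s|<c\,e^{2\beta t_0}$, where $c$ depends only on $\beta$ and $\sup|w|$. It depends continuously on $w$ under bounded pointwise convergence. In particular $E_w$ is holomorphic at $0$ when $w$ has compact support.

We argue by induction, starting from $w=0$ and $n=1$. Suppose $w$ has compact support and $E_w(s)=e_ns^n+O(s^{n+1})$.

We have $W_s=8\beta^2\sum_{l\ge1}(-1)^{l-1}ls^le^{-2\beta lt}$, and the exponentials $e^{-2\beta lt}$ are linearly independent. So there are $\vartheta_1,\dots,\vartheta_{n+1}\in C_c^\infty(0,1)$ with
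$$\int\vartheta_i'W_s\,dt=s^i+O(s^{n+2}).$$
For small $\mu>0$ put
$$\tilde w(t)=w(t)+\mu^n\sum_{i=1}^{n+1}c_i\vartheta_i\Big(t-\frac{\log\mu}{2\beta}\Big).$$
The new term is supported to the left of the support of $w$. As $\mu\to0$,
$$\mu^{-n}E_{\tilde w}(\mu s)\to e_ns^n+\sum_ic_i\int\vartheta_i'W_s\,dt,$$
uniformly for small complex $s$ and bounded $c$.

Apply Brouwer's theorem to the first $n+1$ Taylor coefficients. For all small $\mu$ we obtain a real $c$, bounded independently of $\mu$, with
$$E_{\tilde w}(s)=(-1)^{n+1}\mu^{-1}s^{n+1}+O(s^{n+2}).$$

The correction has $C^l(S^2)$ norm $O(\mu^{n-l/(2\beta)})$. Fix $\mu$ so small that this norm is at most $2^{-n}$ for all $l<2\beta n$. Also require that each earlier value $E_w(s_i)$, $2\le i\le n$, changes by a relative amount less than $2^{-n}$. Then choose $0<s_{n+1}<2^{-n}$, smaller than all earlier $s_i$, at which $E_{\tilde w}$ has sign $(-1)^{n+1}$. This completes the inductive step.

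The weights converge in $C^\infty(S^2)$. For the limit $w$, the values $E_w(s_n)$ alternate in sign. By (22), both the zeros of $\rho-\rho_*$ and the points where it is nonzero accumulate at $\lambda=0$.

By the intermediate value theorem there are $\lambda_k\ne\tilde\lambda_k$, both tending to $0$, with $\rho(\lambda_k)=\rho(\tilde\lambda_k)\ne\rho_*$. The solutions $u_{\lambda_k}$ and $u_{\tilde\lambda_k}$ are the required sequences. ∎

## References

- [BP] S. Baraket, F. Pacard, Construction of singular limits for a semilinear elliptic equation in dimension 2, *Calc. Var. PDE* 6 (1998), 1–38.
- [BCLT] D. Bartolucci, C.-C. Chen, C.-S. Lin, G. Tarantello, Profile of blow-up solutions to mean field equations with singular data, *Comm. PDE* 29 (2004), 1241–1265.
- [BJLY1] D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, Uniqueness of bubbling solutions of mean field equations, *J. Math. Pures Appl.* 123 (2019), 78–126.
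- [BJLY2] D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, Local uniqueness and non-degeneracy of blow up solutions of mean field equations with singular data, *J. Differential Equations* 269 (2020), 2057–2090.
- [BJLY3] D. Bartolucci, A. Jevnikar, Y. Lee, W. Yang, Local uniqueness of m-bubbling sequences for the Gel'fand equation, *Comm. PDE* 44 (2019), 447–466.
- [BM] D. Bartolucci, E. Montefusco, Blow-up analysis, existence and qualitative properties of solutions for the two-dimensional Emden–Fowler equation with singular potential, *Math. Methods Appl. Sci.* 30 (2007), 2309–2327.
- [BT1] D. Bartolucci, G. Tarantello, Liouville type equations with singular data and their applications to periodic multivortices for the electroweak theory, *Comm. Math. Phys.* 229 (2002), 3–47.
- [BT2] D. Bartolucci, G. Tarantello, Asymptotic blow-up analysis for singular Liouville type equations with applications, *J. Differential Equations* 262 (2017), 3887–3931.
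- [BYZ1] D. Bartolucci, W. Yang, L. Zhang, Asymptotic analysis and uniqueness of blowup solutions of non-quantized singular mean field equations, arXiv:2401.12057.
- [BYZ2] D. Bartolucci, W. Yang, L. Zhang, Non degeneracy of blow-up solutions of non-quantized singular Liouville-type equations and the convexity of the mean field entropy of the Onsager vortex model with singular sources, arXiv:2409.04664.
- [CL1] C.-C. Chen, C.-S. Lin, Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces, *Comm. Pure Appl. Math.* 55 (2002), 728–771.
- [CL2] C.-C. Chen, C.-S. Lin, Mean field equations of Liouville type with singular data: sharper estimates, *Discrete Contin. Dyn. Syst.* 28 (2010), 1237–1272.
- [DWZ1] T. D'Aprile, J. Wei, L. Zhang, Second order classification for singular Liouville equations with a coefficient function, arXiv:2603.11735.
- [DWZ2] T. D'Aprile, J. Wei, L. Zhang, Higher-order criteria and sharpness for blow-up at quantized singularities in Liouville equations, arXiv:2610.10968.
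- [DEM] M. del Pino, P. Esposito, M. Musso, Nondegeneracy of entire solutions of a singular Liouville equation, *Proc. Amer. Math. Soc.* 140 (2012), 581–588.
- [GL] Y. Guo, J. Lv, Non-degeneracy and local uniqueness of bubbling solutions for a singular Liouville equation, arXiv:2609.34815.
- [I] Yu. S. Ilyashenko, *Finiteness Theorems for Limit Cycles*, Amer. Math. Soc., 1991.
- [KL] T.-J. Kuo, C.-S. Lin, Estimates of the mean field equations with integer singular sources: non-simple blowup, *J. Differential Geom.* 103 (2016), 377–424.
- [Li] Y. Y. Li, Harnack type inequality: the method of moving planes, *Comm. Math. Phys.* 200 (1999), 421–444.
- [WZ] J. Wei, L. Zhang, Laplacian vanishing theorem for quantized singular Liouville equation, *J. Eur. Math. Soc.*
- [WuZh] L. Wu, L. Zhang, Uniqueness of bubbling solutions of mean field equations with non-quantized singularities, *Commun. Contemp. Math.* 23 (2021), 2050038.
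- [WuZo] L. Wu, W. Zou, A simple proof of the uniqueness of blow-up solutions of mean field equations, arXiv:2601.14306.
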